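\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\FN}{\mathsf{FN}}
\newcommand{\FNP}{\mathsf{FNP}}
\newcommand{\hFNP}{\widehat{\mathsf{FNP}}}
\newcommand{\smax}{s_{\max}}

\title{A Short Proof of Adaptive False Negative Control\\ in Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The FNC-Reg procedure of Jeng and Chen thresholds debiased Lasso statistics so as to miss at most a prescribed proportion $\epsilon$ of the relevant predictors. We give a short, self-contained proof of its asymptotic validity, with the original conditions on sparsity and effect size and one fewer condition on the design. The argument treats false positives as a monotone count, which removes the need for a leave-one-out analysis of the Lasso and for an analysis of higher criticism. We show that the false negative proportion is at most $\epsilon+o_P(1)$, uniformly in $\epsilon$. The original statement omits the $o_P(1)$ term. An example shows that it is false without this term.
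\end{abstract}

\section{Introduction}

Let the data follow the regression model
\begin{equation}\label{model}
y=X\beta+\varepsilon,
\end{equation}
in which $X$ is an $n\times p$ matrix with independent $N(0,\Sigma)$ rows and $\varepsilon\sim N(0,\sigma^2I)$ is independent of $X$. Write $I_1$ for the support of $\beta$ and $I_0$ for its complement. Their sizes are $s=p^{1-\eta}$, with $\eta\in(0,1)$ fixed, and $p_0=p-s$. Limits are taken as $p\to\infty$, and $L=\log p$ throughout.

The false negative proportion (FNP) of a selection rule is the fraction of $I_1$ that it leaves out. Jeng and Chen \cite{JC} estimate the FNP of every threshold rule based on the debiased Lasso \cite{vdG,ZZ}, and take the largest threshold whose estimate is at most $\epsilon$. Their main result, Theorem 3.1 of \cite{JC}, is that this procedure, FNC-Reg, controls the true FNP even when the relevant and irrelevant predictors cannot be separated.

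The proof in \cite{JC} goes through seven lemmas and quotes three more. It uses the leave-one-out theorem of Javanmard and Montanari \cite{JM18}, Mehler's expansion with a pointwise bound on Hermite polynomials, and a bound on a discretized higher criticism statistic. Subsequent work on FNP control \cite{JH,JHSL} treats statistics that are exactly Gaussian, so the remainder of the debiased Lasso does not arise there. We know of no other proof for the regression model.

Our proof rests on three observations. First, counts are needed only up to an error $o(s)$, so the remainder of the debiased Lasso may be left uncontrolled on $o(s)$ coordinates. An elementary bound therefore replaces the theorem of \cite{JM18}. Second, a small remainder can be absorbed by shifting the threshold, so no moments of the actual statistics have to be computed. Third, FNP control requires only a lower bound on the estimate of $s$. We need not show that its penalty dominates the higher criticism statistic, nor locate the selected threshold, and the two estimates of $s$ in \cite{JC} are handled at once.

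The tools themselves are known. Controlling the remainder outside $o(s)$ coordinates is an idea of the earlier paper \cite{JM13} of Javanmard and Montanari. For the Gaussian counts we use Gebelein's inequality \cite{Geb}, in the form for even functions \cite{Arc}, and the dyadic argument of Rademacher and Menshov. The use of Hermite expansions with chaining goes back to \cite{DT}; see \cite{DR,Hou} for general covariance matrices. We prove the versions that we need. Beyond elementary facts, we quote only Bernstein's inequality, the existence of nets on a sphere, and the orthogonality and completeness of Hermite polynomials.

One correction to the statement is necessary. The conclusion printed in \cite{JC} is $P(\FNP\le\epsilon)\to1$. It is deduced there from consistency of the estimated FNP, which yields only $\FNP\le\epsilon+o_P(1)$. We prove the latter conclusion, uniformly in $\epsilon$, and show that the printed one is false for both versions of the procedure. The printed conclusion is recovered by lowering the input level by a vanishing amount.

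Section \ref{sec:est} introduces the statistics and states two approximation results. Section \ref{sec:control} gives the main theorem and the counterexample, and Section \ref{sec:disc} comments on the argument. The theorems are proved in Section \ref{sec:proofs}. The Appendix lists the conditions and proves the two lemmas.

\section{Uniform Estimation of False Negative Proportion}\label{sec:est}

\subsection{Standardized Debiased Lasso Statistics}

Let $\Theta=\Sigma^{-1}$ and $\hat\Sigma=X^TX/n$. Let $\hat\beta$ be the Lasso estimate and $\hat\Theta$ the nodewise Lasso estimate of $\Theta$. Both are specified in Appendix \ref{app:lasso}, together with conditions A1)--A3). Put
\[
\hat b=\hat\beta+n^{-1}\hat\Theta X^T(y-X\hat\beta),\qquad
\hat\Omega=\hat\Theta\hat\Sigma\hat\Theta^T,\qquad
z_j=\frac{\sqrt n\,\hat b_j}{\sigma\hat\Omega_{jj}^{1/2}}.
\]
Substituting \eqref{model} gives $\sqrt n\,\hat b=\sqrt n\,\beta+w-\delta$, where
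\[
w=n^{-1/2}\hat\Theta X^T\varepsilon,\qquad
\delta=\sqrt n\,(\hat\Theta\hat\Sigma-I)(\hat\beta-\beta).
\]
Dividing the $j$th coordinate of each term by $\sigma\hat\Omega_{jj}^{1/2}$, we write
\[
z_j=\mu_j+w_j'-\delta_j'.
\]
Given $X$, the vector $w'$ is centered Gaussian, and its covariance is the correlation matrix $K$ of $\hat\Omega$.

\subsection{Approximating the Two Unknown Counts}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $q(t)=2\Phi(-t)$. Denote by $\TP(t)$ and $\FP(t)$ the numbers of indices with $|z_j|>t$ in $I_1$ and in $I_0$. Set $R=\TP+\FP$ and $\FN=s-\TP$. The false negative proportion and its estimate are
\[
\FNP(t)=\frac{\FN(t)}{s}=1-\frac{R(t)-\FP(t)}{s},\qquad
\hFNP(t)=1-\frac{R(t)-(p-\hat s)q(t)}{\hat s},
\]
where $\hat s$ estimates $s$.

Let $\smax$ be the largest number of nonzero off-diagonal entries in a row of $\Theta$. We take $\smax=1$ if $\Theta$ is diagonal, so that the following exponent from \cite{JC} is defined:
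\[
\gamma^*=\max\left\{2\eta-\min\Big\{1,\frac{\log(n/\smax)}{2L}\Big\},\ \ 2-2\eta-\frac{\log n}{2L}\right\}.
\]
Equivalently,
\begin{equation}\label{gamma}
p^{\gamma^*}=\max\left\{\frac{p}{s^2},\ \ \frac{p^2}{s^2}\sqrt{\frac{\smax}{n}},\ \ \frac{s^2}{\sqrt n}\right\}.
\end{equation}
Under A3), $-1\le\gamma^*\le2$ for large $p$. Since $\gamma^*$ varies with $p$, a strict inequality involving it is understood to hold with a fixed positive margin.

\begin{theorem}\label{thm:FP}
Assume A1)--A3). Let $t_\xi=\sqrt{2\xi L}$, where $\xi$ stays in a compact subset of $(0,\infty)$ and $\xi>\min\{\eta,\gamma^*\}$. Then
\begin{equation}\label{FP}
\sup_{t\ge t_\xi}|\FP(t)-p_0q(t)|=o_P(s).
\end{equation}
\end{theorem}

Theorem 2.1 of \cite{JC} is this bound at the single point $t_\xi$. The supremum is what allows its use at a threshold chosen from the data.

The two estimates of $s$ in \cite{JC} are adapted from Meinshausen and Rice \cite{MR}. With $\mathbb T=[\sqrt{\tau_0L},\sqrt{\tau_1L}]\cap\mathbb N$, they are
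\[
p\hat\pi^*=\max_{t\in\mathbb T}S(t),\qquad p\hat\pi=\sup_{t>0}S(t),\qquad
S(t)=\frac{R(t)-pq(t)-pc_p\sqrt{q(t)(1-q(t))}}{1-q(t)}.
\]
Let $\mu_{\min}=\min_{j\in I_1}\sqrt n\,|\beta_j|/(\sigma\Theta_{jj}^{1/2})$. The effect size condition and the tuning prescribed in Theorem 2.2 of \cite{JC} imply that, for a constant $c>0$,
\begin{equation}\label{B}
\begin{gathered}
\mu_{\min}\ge\sqrt{2(\gamma^*+c)L},\qquad c_p=O\big((\smax/n)^{1/4}L\big),\\
0<\tau_0\le2\gamma^*+c,\qquad \tau_1\ge2(\gamma^*+c),
\end{gathered}
\end{equation}
where $\tau_0$ and $\tau_1$ are constants. We use the reference threshold
\[
u=\big\lceil\sqrt{(2\gamma^*+c)L}\,\big\rceil .
\]

\begin{theorem}\label{thm:s}
Under A1)--A3) and \eqref{B},
\[
\FNP(u)=o_P(1)\qquad\text{and}\qquad p\hat\pi\ge p\hat\pi^*\ge s-o_P(s).
\]
If in addition $\tau_0>2\gamma^*$, then $p\hat\pi^*/s\to1$ in probability.
\end{theorem}

The last assertion is Theorem 2.2 of \cite{JC}. It is not needed for FNP control.

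\section{FNP Control at a Prescribed Level}\label{sec:control}

\subsection{The Guarantee for FNC-Reg}

For $\epsilon\in(0,1)$, FNC-Reg retains the indices with $|z_j|>t^*(\epsilon)$, where
\[
t^*(\epsilon)=\sup\{t\ge0:\hFNP(t)\le\epsilon\}.
\]
We set $t^*(\epsilon)=0$ if $\hat s\le0$ or the set is empty.

\begin{theorem}\label{thm:main}
Assume A1)--A3) and \eqref{B}. Let $\hat s$ be $p\hat\pi^*$, or $p\hat\pi$, or any other estimate with $\hat s\ge s-o_P(s)$. There is a deterministic sequence $\kappa_p\to0$ such that
\[
P\big(\FNP(t^*(\epsilon))\le\epsilon+\kappa_p\ \text{ for all }\epsilon\in(0,1)\big)\to1 .
\]
In particular, $P\big(\FNP(t^*(\epsilon-\kappa_p))\le\epsilon\big)\to1$ for each $\epsilon\in(0,1)$.
\end{theorem}

\subsection{Necessity of the Vanishing Term}

The penalty in $S$ can push $\hat s$ below $s$. The procedure then stops after collecting about $(1-\epsilon)\hat s$ relevant predictors, which is slightly too few.

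\begin{theorem}\label{thm:example}
There is a sequence of models and tuning parameters satisfying all hypotheses of Theorems 2.2 and 3.1 of \cite{JC} such that, for each $\epsilon\in(0,1)$ and for both $\hat s=p\hat\pi^*$ and $\hat s=p\hat\pi$,
\[
P\big(\FN(t^*(\epsilon))\ge\epsilon s+(1-\epsilon)p^{1/5}-1\big)\to1 .
\]
Hence $P(\FNP(t^*(\epsilon))\le\epsilon)\to0$.
\end{theorem}

Thus $\kappa_p$ cannot be replaced by zero. The number of excess false negatives diverges, so the failure is not an effect of rounding.

\section{Conclusion and Discussion}\label{sec:disc}

FNP control follows from a uniform approximation of the false positive count and a lower bound on $\hat s$. Neither requires every statistic to be nearly Gaussian. For this reason we can dispense with condition A1c) of \cite{JC}, a bound on the inverses of principal submatrices of $\Sigma$ that is inherited from \cite{JM18}.

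When $n\le p$ the proof is shorter still. A geometric mean of the last two terms in \eqref{gamma}, with weights $3/4$ and $1/4$, gives $p^{\gamma^*}\ge(p/s)\sqrt{p/n}$, and so $\gamma^*\ge\eta$. Theorem \ref{thm:FP} then needs only a first moment bound. The maximal inequality below, and with it the Hermite expansion, is required only when $n>p$.

\section{Proofs}\label{sec:proofs}

The letter $C$ stands for constants that do not depend on $p$ and may change from line to line, and $p$ is assumed large. For a matrix, $\|\cdot\|_\infty$ is the largest absolute entry and $\|\cdot\|_F$ is the Frobenius norm. We use two lemmas, proved in Appendices \ref{app:design} and \ref{app:max}.

\begin{lemma}\label{lem:design}
Assume A1)--A3). There are deterministic sequences $m=o(s)$ and $d=o(1)$, with $d\le CsL/\sqrt n$, such that with probability tending to one:
\begin{itemize}
\item[(a)] $\|\hat\Omega-\Theta\|_\infty\le C\sqrt{\smax L/n}=o(1)$;
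\item[(b)] $|\delta_j'|\le d$ for all but at most $m$ indices $j$, and for all $j$ if $s\le\smax$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:max}
Let $(W_1,\dots,W_N)$ be a centered Gaussian vector with unit variances and covariance $\Gamma$. For every $v\ge0$,
\[
E\sup_{t\ge v}\big|\#\{j:|W_j|>t\}-Nq(t)\big|\le1+(2+\log_2N)\sqrt{q(v)}\,\|\Gamma\|_F .
\]
\end{lemma}

Expectations in this section are conditional on a design $X$ satisfying (a). For such $X$, the $\hat\Omega_{jj}$ are bounded away from $0$ and $\infty$, and $\hat\Omega_{jj}/\Theta_{jj}\to1$ uniformly in $j$. We do not condition on (b). It is used only to compare counts involving $z$ with counts involving $w'$, and these comparisons hold with probability tending to one.

\subsection{Proof of Theorem \ref{thm:FP}}

Let $G(t)=\#\{j\in I_0:|w_j'|>t\}$ and $v=t_\xi-1$. Both $q(v)$ and $\phi(v)$ are at most $e^{-v^2/2}=p^{-\xi+o(1)}$. By (b),
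\begin{equation}\label{sandwich}
G(t+d)-m\le\FP(t)\le G(t-d)+m\qquad\text{for all }t\ge t_\xi .
\end{equation}

Suppose that $\eta\le\gamma^*$, so that $\xi>\eta$. The supremum in \eqref{FP} is at most $m+G(v)+pq(v)$. Since $EG(v)\le pq(v)\le sp^{\eta-\xi+o(1)}=o(s)$, Markov's inequality gives the claim.

Otherwise $\xi>\gamma^*$. By \eqref{sandwich} and $|q'|=2\phi$, the supremum is at most
\begin{equation}\label{three}
m+2pd\phi(v)+\sup_{t\ge v}|G(t)-p_0q(t)| .
\end{equation}
The geometric mean of the last two terms in \eqref{gamma} shows that $p/\sqrt n\le p^{\gamma^*}$. As $d\le CsL/\sqrt n$, the middle term of \eqref{three} is at most $sp^{\gamma^*-\xi+o(1)}=o(s)$. Next, $\|\Theta\|_F^2\le Cp$ by A1), so (a) and \eqref{gamma} give
\[
\|K\|_F^2\le C\|\hat\Omega\|_F^2\le C\big(p+p^2\smax L/n\big)\le CLs^2p^{\gamma^*}.
\]
By Lemma \ref{lem:max}, the last term of \eqref{three} has mean at most $1+sp^{(\gamma^*-\xi)/2+o(1)}=o(s)$. \qed

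\subsection{Proof of Theorem \ref{thm:s}}

Because $\gamma^*$ is bounded, $\sqrt{2(\gamma^*+c)L}-u\ge2b\sqrt L$ for a constant $b>0$. Hence $u\in\mathbb T$, and $|\mu_j|-u-d\ge b\sqrt L$ for all $j\in I_1$. By (b) and Markov's inequality,
\[
\FN(u)\le m+\#\{j\in I_1:|w_j'|\ge b\sqrt L\}=o_P(s).
\]

Let $\xi>\gamma^*$ stay in a compact subset of $(0,\infty)$. For $t\ge t_\xi$, the penalty in $S(t)$ is uniformly $o(s)$, since \eqref{gamma} gives
\[
(pc_p/s)^2q(t)\le CL^2p^{\gamma^*-\xi}\to0 .
\]
Also $R-pq=\TP+(\FP-p_0q)-sq$. Theorem \ref{thm:FP} therefore yields
\[
\sup_{t\ge t_\xi}|S(t)-\TP(t)|=o_P(s).
\]
Taking $\xi=\gamma^*+c/2$ gives $p\hat\pi\ge p\hat\pi^*\ge S(u)=s-o_P(s)$. If $\tau_0>2\gamma^*$, taking $\xi=\tau_0/2$ gives $p\hat\pi^*\le s+o_P(s)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

By Theorems \ref{thm:FP} and \ref{thm:s}, the quantities
\[
\Delta=s^{-1}\sup_{t\ge u}|\FP(t)-pq(t)|,\qquad
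\theta=(1-\hat s/s)_+,\qquad
\zeta=\FNP(u)+q(u)+\theta+\Delta
\]
are $o_P(1)$. None of them depends on $\epsilon$. We may assume $\hat s>0$. We claim that, for every $t\ge0$,
\begin{equation}\label{implication}
\hFNP(t)\le\epsilon\quad\Longrightarrow\quad\FNP(t)\le\epsilon+\zeta .
\end{equation}
For $t<u$ this holds because $\FNP$ is nondecreasing, and it is trivial if $\epsilon+q(u)\ge1$. In the remaining case, rewrite the hypothesis as $R(t)-pq(t)\ge(1-\epsilon-q(t))\hat s$. Dividing by $s$ gives
\[
1-\FNP(t)+\Delta\ge(1-\epsilon-q(u))(1-\theta)\ge1-\epsilon-q(u)-\theta,
\]
which proves \eqref{implication}. Letting $t$ approach $t^*=t^*(\epsilon)$ within the set that defines it, we obtain
\[
\#\{j\in I_1:|z_j|<t^*\}\le(\epsilon+\zeta)s .
\]

It remains to count ties at $t^*$. Let $Q$ be the number of ordered pairs $i\ne j$ in $I_1$ such that $|(\mu_i+w_i')\pm(\mu_j+w_j')|\le2d$ for some choice of sign. By (a) and A1), the $2\times2$ principal submatrices of $\hat\Omega$ have eigenvalues bounded away from $0$ and $\infty$. So the Gaussian variables $w_i'\pm w_j'$ have uniformly bounded densities, and $EQ\le Cds^2=o(s^2)$. If $T$ indices $j\in I_1$ satisfy both $|z_j|=t^*$ and $|\delta_j'|\le d$, then $T(T-1)\le Q$. Consequently, for all $\epsilon$ simultaneously,
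\[
\FNP(t^*(\epsilon))-\epsilon\le\zeta+\frac{m+1+\sqrt Q}{s}=o_P(1).
\]
Any sequence $\kappa_p$ that tends to zero slowly enough bounds the right side with probability tending to one. \qed

\subsection{Proof of Theorem \ref{thm:example}}

Take $n=p=s^3$, $\sigma=1$ and $\Sigma=(I+vv^T)/2$, where $v$ is a unit vector with $\lfloor p/L^2\rfloor+1$ equal nonzero entries. Then $\Theta=2I-vv^T$ and $\smax=\lfloor p/L^2\rfloor\ge s$, and A1) and A3) hold. The omitted condition A1c) asks for bounded absolute row sums of the inverses of certain principal submatrices. It holds too, since
\[
(\Sigma_{J,J})^{-1}=2I-2v_Jv_J^T/(1+\|v_J\|_2^2)
\]
has absolute row sums at most $4$ for every $J$. By \eqref{gamma}, $\gamma^*$ tends to $4/3$ from below. Let $\beta_j=\sqrt{3L\Theta_{jj}/n}$ on $I_1$, tune the Lassos as in A2), and take
\[
c=1/6,\qquad \tau_0=11/4,\qquad \tau_1=4,\qquad c_p\asymp(\smax/n)^{1/4}L\asymp\sqrt L .
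\]
Then \eqref{B} holds, with $2\gamma^*<\tau_0<2\gamma^*+c$ and $\tau_1>2(\gamma^*+c)$ as required in \cite{JC}. The statements below hold with probability tending to one.

We first show that $\hat s\le s-p^{1/5}$. If $q(t)\ge1/2$, then $S(t)\le0$, because $R\le p$ and $c_p\ge1$. For the other $t$, note that $|\delta_j'|\le1$ for every $j$ by (b). Therefore
\[
\sup_{t>0}\frac{\FP(t)}{\sqrt{q(t)}}\le\sum_{j\in I_0}q(|w_j'|+1)^{-1/2}=O_P(p),
\]
since $q(|x|+1)^{-1/2}=e^{x^2/4+O(|x|+1)}$ is integrable against $\phi$. As $c_p\to\infty$, the penalty in $S(t)$ exceeds $\FP(t)+p\sqrt{q(t)}$ whenever $q(t)<1/2$. For these $t$,
\[
S(t)\le s-\FN(t)-p\sqrt{q(t)} .
\]
Let $\bar t=\sqrt{3.1L}$. For $t\le\bar t$ we have $p\sqrt{q(t)}\ge p^{0.225-o(1)}\ge p^{1/5}$. Since $\mu_j=(1+o(1))\sqrt{3L}$ uniformly on $I_1$, Markov's inequality gives $\TP(\bar t)=o_P(s)$. So for $t>\bar t$ we have $\FN(t)\ge s/2\ge p^{1/5}$. This proves $p\hat\pi^*\le p\hat\pi\le s-p^{1/5}$.

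Now $pq(u)\le p^{1-\gamma^*}\to0$. Together with Theorem \ref{thm:s} and $\hat s\le s$, this gives $\hFNP(u)\le o_P(1)$, and hence $t^*\ge u$. The function $\hFNP$ is right-continuous and tends to $1$ at infinity, so $t^*$ is finite and $\hFNP(t^*)\ge\epsilon$. It follows that
\[
\TP(t^*)\le R(t^*)\le(1-\epsilon)\hat s+pq(u)\le(1-\epsilon)(s-p^{1/5})+1 ,
\]
which is the claim. \qed

\appendix
\section{Appendix}

\subsection{Debiased Lasso}\label{app:lasso}

The Lasso estimate $\hat\beta$ minimizes $\|y-Xb\|_2^2/n+2\lambda\|b\|_1$ over $b\in\mathbb R^p$. For each $j$, let $\hat a^{(j)}$ minimize
\[
\|Xa\|_2^2/n+2\lambda_1\sum_{l\ne j}|a_l|\qquad\text{subject to }a_j=1 .
\]
This is the Lasso regression of the $j$th column of $X$ on the other columns. The $j$th row of $\hat\Theta$, written as a column vector, is
\[
\hat\Theta_j=\hat a^{(j)}/\hat\tau_j^2,\qquad \hat\tau_j^2=(\hat\Sigma\hat a^{(j)})_j .
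\]
Equivalently, $\hat\tau_j^2=\|X\hat a^{(j)}\|_2^2/n+\lambda_1\sum_{l\ne j}|\hat a^{(j)}_l|$. This is the standard normalization \cite{vdG}, to which the theorem quoted in \cite{JC} from \cite{JM18} applies. We read the extra factor $2$ in the last term of this formula in \cite{JC} as a misprint.

The conditions are those of \cite{JC}, with A1c) removed.
\begin{description}
\item[A1)] $\Sigma_{jj}\le1$ for all $j$, and the eigenvalues of $\Sigma$ lie in a fixed interval $[C_{\min},C_{\max}]\subset(0,\infty)$.
\item[A2)] $\lambda=8\sigma\sqrt{L/n}$ and $\lambda_1=\tilde\kappa\sqrt{L/n}$ for a sufficiently large constant $\tilde\kappa$. Any $\tilde\kappa\ge8$ will do.
\item[A3)] $s=o(n/L^2)$, $\smax=o(n/L)$ and $\min\{s,\smax\}=o(\sqrt n/L)$.
\end{description}

\subsection{Proof of Lemma \ref{lem:design}}\label{app:design}

The first three steps are standard arguments; compare \cite{LW}, \cite{BRT} and \cite{vdG}, respectively. The last follows the decomposition in \cite{JM13}. For $k\in\{s,\smax\}$, put
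\[
\omega_k=\sqrt{kL/n}=o(1),\qquad |v|_k=\|v\|_2+\|v\|_1/\sqrt k .
\]

\paragraph{Sample covariance.} With probability tending to one, for $M\in\{I,\Theta\}$ and both values of $k$,
\begin{equation}\label{dev}
|v^TM(\hat\Sigma-\Sigma)h|\le C\omega_k\,|v|_k\,|h|_k\qquad\text{for all }v,h\in\mathbb R^p .
\end{equation}
Indeed, for fixed unit vectors the bilinear form is an average of $n$ independent centered products of Gaussian variables with bounded variances. By Bernstein's inequality \cite[Section 2.8]{Ver}, its absolute value exceeds $x\in(0,1]$ with probability at most $2e^{-nx^2/C}$. The unit sphere on each set of $k$ coordinates has a $1/4$-net of at most $9^k$ points, and the norm of a bilinear form is at most twice its maximum over such nets \cite[Sections 4.2 and 4.4]{Ver}. A union bound over at most $(9p)^{2k}$ pairs gives the bound $C\omega_k\|v\|_2\|h\|_2$ for all $k$-sparse $v$ and $h$. Split a general $v$ into blocks of $k$ coordinates in order of decreasing magnitude. Each block after the first has $\ell_2$ norm at most $k^{-1/2}$ times the $\ell_1$ norm of its predecessor, so the $\ell_2$ norms sum to at most $|v|_k$. Doing the same for $h$ proves \eqref{dev}.

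\paragraph{Lasso errors.} Let $\Theta_j$ be the $j$th column of $\Theta$ and $a^{(j)}=\Theta_j/\Theta_{jj}$, and note that $1\le\Theta_{jj}\le1/C_{\min}$. The noise $Xa^{(j)}$ in the $j$th nodewise regression is independent of the regressors, and its entries are independent $N(0,1/\Theta_{jj})$. By \eqref{dev}, every column $x_l$ of $X$ has $\|x_l\|_2^2\le2n$.

Consider any of the $p+1$ regressions, with noise $e$, penalty level $\lambda'\in\{\lambda,\lambda_1\}$, and true support $J$ of size at most $k$. For each regressor $x_l$, the Gaussian tail bound and A2) give
\[
P\big(|x_l^Te|/n>\lambda'/2,\ \|x_l\|_2^2\le2n\big)\le2p^{-4}.
\]
We may thus assume $|x_l^Te|/n\le\lambda'/2$ for all regressors in all the regressions. Let $h$ be the estimation error. Comparing the objective at the minimizer with its value at the true coefficients gives
\[
h^T\hat\Sigma h+\lambda'\|h\|_1\le4\lambda'\|h_J\|_1\le4\lambda'\sqrt k\,\|h\|_2 .
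\]
So $|h|_k\le5\|h\|_2$, and \eqref{dev} gives $h^T\hat\Sigma h\ge C_{\min}\|h\|_2^2/2$. Hence $\|h\|_2\le C\lambda'\sqrt k$, and
\begin{equation}\label{rates}
|\hat\beta-\beta|_s\le C\sigma\omega_s,\qquad
\max_j|\hat a^{(j)}-a^{(j)}|_{\smax}\le C\omega_{\smax}.
\end{equation}

\paragraph{Part (a).} Take $k=\smax$. The vector $a^{(j)}$ has bounded $\ell_2$ norm and at most $k+1$ nonzero entries, so $|a^{(j)}|_k\le C$. By \eqref{dev} and \eqref{rates},
\[
\hat\tau_j^2=(\Sigma a^{(j)})_j+O(\omega_k)=1/\Theta_{jj}+O(\omega_k).
\]
Hence $|\hat\Theta_j-\Theta_j|_k\le C\omega_k$. A second use of \eqref{dev} gives, uniformly in $i$ and $j$,
\[
\hat\Omega_{ij}=\hat\Theta_i^T\hat\Sigma\hat\Theta_j=\Theta_i^T\Sigma\Theta_j+O(\omega_k)=\Theta_{ij}+O(\omega_k).
\]

\paragraph{Part (b).} Set
\[
m=\lceil s^{3/2}L/\sqrt n\,\rceil,\qquad
d=C\Big(\min\{s,\smax\}+\frac{s}{\sqrt m}\Big)\frac{L}{\sqrt n}.
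\]
Since $\sqrt s\,L/\sqrt n\to0$, we have $m=o(s)$ and $s^2L^2/(nm)\le\sqrt s\,L/\sqrt n\to0$. Thus $d=o(1)$ by A3), and clearly $d\le CsL/\sqrt n$. By (a), $|\delta_j'|\le C|\delta_j|/\sigma$. Write $h=\hat\beta-\beta$.

Suppose that $s\le\smax$. The matrix $\hat\Theta\hat\Sigma$ has unit diagonal, and the nodewise optimality conditions give $|(\hat\Sigma\hat a^{(j)})_l|\le\lambda_1$ for $l\ne j$. Hence $\|\delta\|_\infty\le C\sqrt n\,\lambda_1\|h\|_1\le C\sigma sL/\sqrt n$, and no index is exceptional.

Suppose that $s>\smax$, and write
\[
\delta=\sqrt n\,(\hat\Theta-\Theta)\hat\Sigma h+g,\qquad g=\sqrt n\,\Theta(\hat\Sigma-\Sigma)h .
\]
The optimality conditions for $\hat\beta$ give $\|\hat\Sigma h\|_\infty\le3\lambda/2$. So the $j$th entry of the first term has absolute value at most $C\sqrt n\,\lambda\|\hat\Theta_j-\Theta_j\|_1\le C\sigma\smax L/\sqrt n$. Every $m$-sparse unit vector $v$ has $|v|_s\le2$, so \eqref{dev} and \eqref{rates} give
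\[
|v^Tg|\le C\sigma\sqrt n\,\omega_s^2=C\sigma sL/\sqrt n .
\]
This bounds the $\ell_2$ norm of any $m$ entries of $g$. Outside its $m$ largest entries, therefore, $|g_j|\le C\sigma sL/\sqrt{nm}$. This proves (b). \qed

\subsection{Proof of Lemma \ref{lem:max}}\label{app:max}

The normalized Hermite polynomials $H_0,H_1,\dots$ form an orthonormal basis for the standard Gaussian measure, and $EH_k(W_i)H_l(W_j)=\Gamma_{ij}^k1_{\{k=l\}}$.

The variables $U_j=q(|W_j|)$ are uniform on $(0,1)$. For an interval $J\subset[0,1]$ of length $|J|$, let $D(J)=\#\{j:U_j\in J\}-N|J|$. We must bound the supremum of $|D([0,x))|$ over $x\le q(v)$. The function $w\mapsto1_J(q(|w|))-|J|$ is even and has mean zero. It therefore equals $\sum_{k\ge2}\alpha_kH_k$, with $\sum\alpha_k^2\le|J|$, and
\begin{equation}\label{var}
E\,D(J)^2=\sum_{i,j}\sum_{k\ge2}\alpha_k^2\,\Gamma_{ij}^k\le|J|\,\|\Gamma\|_F^2 .
\end{equation}

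Let $r=\lceil\log_2N\rceil$. For $0\le\ell\le r$, cut $[0,q(v))$ into $2^\ell$ equal half-open intervals, and let $M_\ell$ be the largest $|D(J)|$ among them. Summing \eqref{var} over these intervals gives $EM_\ell^2\le q(v)\|\Gamma\|_F^2$.

If $x\le q(v)$ is a multiple of $2^{-r}q(v)$, then $[0,x)$ is a disjoint union of at most one interval from each level, so $|D([0,x))|\le\sum_\ell M_\ell$. Between consecutive multiples, the count $\#\{j:U_j<x\}$ is monotone and $Nx$ changes by at most $1$. The supremum is therefore at most $1+\sum_{\ell=0}^rM_\ell$. Taking expectations completes the proof. \qed

\end{document}
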